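\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\G}{\mathbf{G}_n}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Colour refinement on random regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Isaev, Makai, McKay, Pra{\l}at, Tan and Zhukovskii proved that, for $d_0\le d\le n/2$, with high probability colour refinement turns every non-trivial colouring of the random $d$-regular graph $\G$ into a discrete one within $2\diam(\G)+3$ rounds. We give a short, self-contained proof of this theorem. It is based on a single switching and a direct comparison with the binomial random graph.
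\end{abstract}

\section{Introduction}

A \emph{canonical labelling} algorithm numbers the vertices of a graph so that isomorphic inputs become identical. The basic tool for this task is \emph{colour refinement} (CR). Starting from a vertex colouring $C_0$, it forms $C_{t+1}(v)$ by recording $C_t(v)$ together with the number of neighbours of $v$ in each class of $C_t$. It stops after the first round in which no class splits. A colouring is \emph{discrete} if all its classes are singletons. If $C_0$ is isomorphism-invariant and the output is discrete, then sorting the colours labels the graph canonically.

Let $\mathcal{G}_{n,d}$ be the uniform distribution on $d$-regular graphs with vertex set $[n]=\{1,\dots,n\}$, where $dn$ is even. On a regular graph, CR makes no progress from the constant colouring. Isaev, Makai, McKay, Pra{\l}at, Tan and Zhukovskii~\cite{IMMPTZ} showed that with high probability (\emph{whp}, that is, with probability tending to $1$ as $n\to\infty$) it succeeds from every other colouring. The purpose of this paper is to give a simpler proof of their theorem.

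\begin{theorem}[\cite{IMMPTZ}]\label{thm:main}
There is a constant $d_0$ such that the following holds whp for $\G\sim\mathcal{G}_{n,d}$ whenever $d_0\le d=d(n)\le n/2$. Started from any non-trivial partition $[n]=V_1\sqcup V_2$, CR runs for at most $2\diam(\G)+3$ rounds on $\G$ and outputs a discrete colouring.
\end{theorem}

\begin{remark}
We show that the colouring is discrete after $2\diam(\G)+2$ rounds. The stated bound therefore holds even if one counts the final round, in which nothing changes.
\end{remark}

\paragraph{Related work.}
The analysis of CR on binomial random graphs goes back to Babai, Erd\H{o}s and Selkow~\cite{BES}. Canonical labellings of sparse random regular graphs were studied by Bollob\'as~\cite{Bol} and Ku\v{c}era~\cite{Kucera}. Theorem~\ref{thm:main} is used in~\cite{IMMPTZ} to obtain a fast canonical labelling whenever $d\to\infty$ and $n-d\to\infty$.

The proof in~\cite{IMMPTZ} is the only earlier one that we know of. It has two phases, and each is carried out once for dense and once for sparse graphs. It relies on the sandwich theorem, on the second eigenvalue of $\G$, on asymptotic enumeration of graphs by degree sequence, and on three iterated switching arguments of Littlewood--Offord type. We need none of these. The only outside tools used here are Chernoff's bounds, Stirling's formula, Fourier inversion and Laplace's method for a one-dimensional integral.

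Several of our ideas do come from~\cite{IMMPTZ}. These are the division into two phases, the exposure of a cut followed by a bound on the two sides (used there for dense graphs), and the colour-preserving map between two balls, which can be chosen in $d^{O(n)}$ ways. Lemma~\ref{lm:switch} is a quantitative form of the observation in~\cite{IMMPTZ} that balanced degree sequences have the most realisations, and Claim~\ref{cl:growth} is a variant of the expansion lemma there. We prove both in full. Dividing by the probability that a binomial random graph is regular is a standard device; see~\cite{KSVW}. The integral in Lemma~\ref{lm:atom} is the one underlying the enumeration of McKay and Wormald~\cite{MW}, and a sharper estimate of the same kind for edge probability $1/2$ appears in~\cite{KSW}. Counting collisions in a breadth-first search follows Bollob\'as and Fernandez de la Vega~\cite{BF}.

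\paragraph{Proof strategy.}
In the next two statements $d_0\le d\le n/2$ and $\G\sim\mathcal{G}_{n,d}$, and $k$ is the absolute constant fixed in~\eqref{eq:constants}. The first phase makes all colour classes small.

\begin{theorem}\label{thm:small}
Whp $\G$ is connected and, for every non-trivial initial partition $[n]=V_1\sqcup V_2$, every colour class has size at most $n/k$ after $\diam(\G)+1$ rounds of CR.
\end{theorem}

The second phase turns small classes into singletons.

\begin{theorem}\label{thm:discrete}
Whp, for every initial colouring whose classes have size at most $n/k$, the colouring of $\G$ is discrete after $\diam(\G)+1$ rounds of CR.
\end{theorem}

Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:discrete} to the colouring given by Theorem~\ref{thm:small}.

We do all anti-concentration estimates in the binomial random graph, where edges are independent. Passing to $\G$ costs a factor $(7d)^{n/2}$, and we can afford this even for constant $d$. In the first phase, the bad events depend only on the edges across one cut. Once those edges are known, regularity prescribes the degree sequence on both sides. The probability of seeing these two sequences cancels the factor $d^{n/2}$. In the second phase, two vertices that keep the same colour force a linear number of pairs of vertices to agree in their degrees into $k$ sets. This has probability $d^{-\Omega(kn)}$. The pairs can be listed along two walks of length $n$, so the union bound costs only $d^{O(n)}$.

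\paragraph{Organisation.}
Section~\ref{sc:pre} contains the comparison with the binomial random graph and states an expansion lemma. Theorems~\ref{thm:small} and~\ref{thm:discrete} are proved in Sections~\ref{sc:small} and~\ref{sc:discrete}, and the expansion lemma in Section~\ref{sc:expansion}.

\paragraph{Notation.}
We write $N(v)$ for the neighbourhood of $v$. The sets of vertices at distance exactly $i$ and at most $i$ from a set $U$ are $S_i(U)$ and $B_i(U)$. The number of labelled graphs with degree sequence $\dd$ is $g(\dd)$, which is zero if $\dd$ is not graphical. The binomial random graph on $m$ vertices is $\mathcal{G}(m,p)$. Throughout,
\begin{equation}\label{eq:constants}
c=10^{-6},\qquad \eps=\frac{c}{20},\qquad k=\frac{108}{\eps},\qquad L=64^k,\qquad \delta=\frac Ld,\qquad p=\frac{d}{n-1}.
\end{equation}
We always assume that $d_0\le d\le n/2$, where $d_0$ is sufficiently large in terms of the absolute constants $c,\eps,k,L$. In particular, $p\le0.51$ and $\delta\le\eps$.

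\section{Preliminaries}\label{sc:pre}

\subsection{Properties of Binomials}

If $X$ is a binomial random variable with mean $\mu$ and $x>0$, then Chernoff's bounds~\cite[Theorem~2.1]{JLR} give
\begin{equation}\label{eq:chernoff}
\PP(X\ge x)\le(e\mu/x)^x\qquad\text{and}\qquad\PP(X\le\mu/2)\le e^{-\mu/8}.
\end{equation}
We also need two bounds on point probabilities. Since $|1-p+pe^{\mathrm{i}\theta}|^2=1-2p(1-p)(1-\cos\theta)$, we have
\begin{equation}\label{eq:char}
|1-p+pe^{\mathrm{i}\theta}|\le e^{-0.49p(1-\cos\theta)}.
\end{equation}
Fourier inversion and the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ now give, for every $s$,
\begin{equation}\label{eq:point}
\PP(\Bin(m,p)=s)\le\frac1{2\pi}\int_{-\infty}^{\infty}e^{-0.98pm\theta^2/\pi^2}\,\mathrm{d}\theta\le(pm)^{-1/2}.
\end{equation}
Moreover, whatever the value of $m$,
\begin{equation}\label{eq:half}
\PP(\Bin(m,p)=s)\le0.51\qquad\text{for }s\ge1.
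\end{equation}
To see this, reveal trials until $s-1$ successes have occurred. The remaining $j$ trials must contain an odd number of successes, which has probability $(1-(1-2p)^j)/2\le\max\{1/2,p\}$.

\subsection{Counting Graphs}

The following lemma contains the only switching in the paper.

\begin{lemma}\label{lm:switch}
Let $\dd$ be a sequence of non-negative integers with $d_y>d_z$. Obtain $\dd'$ by decreasing $d_y$ by one and increasing $d_z$ by one. Then
\[
g(\dd')\ge\frac{d_y}{d_z+1}\,g(\dd)\ge g(\dd).
\]
\end{lemma}

\begin{proof}
Given a graph, let $P$ be the set of vertices outside $\{y,z\}$ that are adjacent to exactly one of $y$ and $z$. Call two graphs equivalent if they have the same set $P$ and differ only in the edges between $P$ and $\{y,z\}$. In a graph with degree sequence $\dd$, the vertices $y$ and $z$ have $a=d_y-j$ and $b=d_z-j$ neighbours in $P$, for some $j\ge0$. Its equivalence class contains $\binom{a+b}{b}$ graphs with degree sequence $\dd$ and $\binom{a+b}{b+1}$ with degree sequence $\dd'$. The ratio of the second number to the first is $\frac{d_y-j}{d_z+1-j}\ge\frac{d_y}{d_z+1}$. Now sum over the classes.
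\end{proof}

\begin{corollary}\label{cor:transfer}
For every set $\mathcal{A}$ of graphs on $[n]$,
\[
\PP(\G\in\mathcal{A})\le(7d)^{n/2}\,\PP\bigl(\mathcal{G}(n,p)\text{ is $d$-regular and belongs to }\mathcal{A}\bigr).
\]
\end{corollary}

\begin{proof}
Conditioned on being $d$-regular, $\mathcal{G}(n,p)$ has distribution $\mathcal{G}_{n,d}$. So it suffices to show that it is $d$-regular with probability at least $(7d)^{-n/2}$.

Let $g_0=g(d,\dots,d)$. By repeated use of Lemma~\ref{lm:switch}, the constant sequence maximises $g(\dd)\prod_id_i!$ among the sequences with sum $dn$. Summing over these sequences and using the multinomial theorem and Stirling's formula, we get
\[
\binom{\binom n2}{dn/2}=\sum_{\dd}g(\dd)\le g_0\sum_{\dd}\frac{(d!)^n}{\prod_id_i!}
=g_0\,\frac{(d!)^n\,n^{dn}}{(dn)!}\le g_0\left(\frac{d!\,e^d}{d^d}\right)^{n}\le g_0\,(6.5d)^{n/2}.
\]
Thus a uniformly random graph with $dn/2$ edges is regular with probability at least $(6.5d)^{-n/2}$. The number $dn/2=p\binom n2$ is the most likely number of edges of $\mathcal{G}(n,p)$, so it occurs with probability at least $n^{-2}$. Finally, $n^{-2}(6.5d)^{-n/2}\ge(7d)^{-n/2}$.
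\end{proof}

We complement this with an upper bound. Let $\rho(m)$ be the maximum, over all $\dd$, of the probability that $\mathcal{G}(m,p)$ has degree sequence $\dd$.

\begin{lemma}\label{lm:atom}
If $pm\ge L$, then $\rho(m)\le(2pm)^{-m/2}$.
\end{lemma}

\begin{proof}
Put $a=pm$. Let $\theta_1,\dots,\theta_m$ be independent and uniform on $[-\pi,\pi]$, and let $\gamma=\frac1m\sum_j\cos\theta_j$. We have $\operatorname{Re}(\sum_je^{\mathrm{i}\theta_j})^2\le m^2\gamma^2$ and, by Cauchy--Schwarz, $\sum_j\cos2\theta_j\ge m(2\gamma^2-1)$. Hence
\[
2\sum_{j<l}\bigl(1-\cos(\theta_j+\theta_l)\bigr)
=m(m-1)-\operatorname{Re}\Bigl(\sum_je^{\mathrm{i}\theta_j}\Bigr)^2+\sum_j\cos2\theta_j\ge m(m-2)(1-\gamma^2).
\]
Fourier inversion for the degree sequence, together with~\eqref{eq:char}, therefore gives
\[
\rho(m)\le\EE\prod_{j<l}\bigl|1-p+pe^{\mathrm{i}(\theta_j+\theta_l)}\bigr|\le\EE\,e^{-0.24am(1-\gamma^2)}.
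\]
The quantity $0.24(1-\gamma^2)$ is at least $0.1$ if $|\gamma|\le2/3$, and at least $0.4(1-|\gamma|)$ otherwise. As $\gamma$ and $-\gamma$ have the same distribution,
\[
\rho(m)\le e^{-0.1am}+2\,\EE\,e^{-0.4am(1-\gamma)}=e^{-0.1am}+2\bigl(\EE\,e^{-0.4a(1-\cos\theta_1)}\bigr)^m.
\]
On $[-\pi,\pi]$ we have $1-\cos\theta\ge\min\{0.48\theta^2,\,0.1\}$. So the last expectation is at most $(0.768\pi a)^{-1/2}+e^{-0.04a}\le(2.4a)^{-1/2}$. It follows that $\rho(m)\le3(2.4a)^{-m/2}\le(2a)^{-m/2}$.
\end{proof}

\subsection{Expansion Properties}

In any $d$-regular graph, for every set $U$ and every $i\ge0$,
\begin{equation}\label{eq:moore}
|B_i(U)|\le\frac{d}{d-2}\,|U|(d-1)^i\le1.1\,|U|(d-1)^i.
\end{equation}
Let $r\ge0$ be the largest integer with $(d-1)^r\le cn$, and let $q=\bigl\lceil\frac{cn}{2(d-1)}\bigr\rceil$. By~\eqref{eq:moore}, a ball of radius $r$ around a vertex has fewer than $n$ vertices, so
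\begin{equation}\label{eq:diam}
r+1\le\diam(\G).
\end{equation}
The next lemma is proved in Section~\ref{sc:expansion}.

\begin{lemma}\label{lm:expansion}
Whp $\G$ has the following properties:
\begin{itemize}
\item[(i)] $|B_r(u)\setminus B_r(v)|\ge q$ for all vertices $u\ne v$;
\item[(ii)] $|B_1(X)\setminus B_1(Y)|\ge\eps n$ for all disjoint sets $X,Y$ with $1\le|Y|\le|X|=q$.
\end{itemize}
\end{lemma}

\section{Proof of Theorem~\ref{thm:small}}\label{sc:small}

We first bound the number of vertices that can have the same degree into a set.

\begin{lemma}\label{lm:split}
Whp the following holds for every integer $s\ge0$ and all disjoint non-empty sets $U,W$ such that each vertex of $W$ has exactly $s$ neighbours in $U$ in $\G$:
\begin{itemize}
\item[(a)] if $s\ge1$, then $|W|\le(1-\delta)n$;
\item[(b)] if $\delta n\le|U|\le(1-\delta)n$, then $|W|\le n/k$.
\end{itemize}
\end{lemma}

\begin{proof}
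Fix $U,W,s$ and let $m=|U|$. In $\mathcal{G}(n,p)$, expose the edges between $U$ and $[n]\setminus U$. The degrees into $U$ of the vertices of $W$ are independent copies of $\Bin(m,p)$. Given the exposed edges, the graph is $d$-regular only if the two independent graphs induced by $U$ and $[n]\setminus U$ have prescribed degree sequences. By Corollary~\ref{cor:transfer}, the probability that each vertex of $W$ has $s$ neighbours in $U$ in $\G$ is therefore at most
\begin{equation}\label{eq:cut}
(7d)^{n/2}\,\rho(m)\,\rho(n-m)\,\PP(\Bin(m,p)=s)^{|W|}.
\end{equation}

(a) Suppose that $s\ge1$ and $|W|>(1-\delta)n$. Both $U$ and $[n]\setminus W$ have fewer than $\delta n$ elements, so there are at most $n(e/\delta)^{2\delta n}$ choices of $(U,W,s)$. Also $p(n-m)\ge d-L$. We use $\rho(m)\le1$, Lemma~\ref{lm:atom} for $\rho(n-m)$, and~\eqref{eq:half}. The sum of~\eqref{eq:cut} over all choices is at most
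\[
n\left[\left(\frac e\delta\right)^{2\delta}\sqrt{7d}\left(\frac{0.51}{\sqrt{2(d-L)}}\right)^{1-\delta}\right]^n.
\]
Since $\delta=L/d$, the expression in square brackets depends only on $d$, and it tends to $0.51\sqrt{3.5}<0.96$ as $d\to\infty$. For $d\ge d_0$ the sum is thus at most $n\cdot0.96^n=o(1)$.

(b) Now $pm\ge L$ and $p(n-m)\ge L$. Lemma~\ref{lm:atom} and the inequality $m^m(n-m)^{n-m}\ge(n/2)^n$ give $\rho(m)\rho(n-m)\le(pn)^{-n/2}\le d^{-n/2}$. If $|W|>n/k$, then by~\eqref{eq:point} the quantity~\eqref{eq:cut} is at most $7^{n/2}L^{-n/(2k)}=(\sqrt7/8)^n$. There are at most $n3^n$ choices of $(U,W,s)$, and $3\sqrt7<8$, so the union bound is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Assume the conclusions of Lemmas~\ref{lm:expansion} and~\ref{lm:split}. By Lemma~\ref{lm:expansion}(i), every component has at least $q$ vertices, and hence at least $\eps n$ vertices by (ii). If $\G$ were disconnected, a component $U$ and its complement $W$ would contradict Lemma~\ref{lm:split}(b) with $s=0$. So $\G$ is connected. Let $D=\diam(\G)$.

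Consider an initial partition with $1\le|V_1|\le n/2$. If $U$ is a union of $C_t$-classes, then vertices with the same $C_{t+1}$-colour have equally many neighbours in $U$. By induction, $B_i(V_1)$ is a union of $C_t$-classes whenever $i\le t$.

We claim that every $C_D$-class $W$ has size at most $(1-\delta)n$. Let $i\le D$ be the least integer with $W\subseteq B_i(V_1)$. If $i=0$, then $|W|\le n/2$. Otherwise $B_{i-1}(V_1)$ is a union of $C_{D-1}$-classes. It is therefore disjoint from $W$, and all vertices of $W$ have the same positive number of neighbours in it. The claim follows from Lemma~\ref{lm:split}(a).

Consequently, some union $U$ of $C_D$-classes satisfies $\delta n\le|U|\le(1-\delta)n$. Indeed, take a single class of size at least $\delta n$ if there is one. If there is none, add classes until the total first reaches $\delta n$; it is then less than $2\delta n$. Each $C_{D+1}$-class is disjoint from either $U$ or $[n]\setminus U$, and its vertices have equally many neighbours in that set. By Lemma~\ref{lm:split}(b), it has size at most $n/k$.
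\end{proof}

\section{Proof of Theorem~\ref{thm:discrete}}\label{sc:discrete}

The \emph{profile} of a vertex $x$ with respect to a partition $[n]=V_1\sqcup\dots\sqcup V_k$ is the vector $(|N(x)\cap V_j|)_{j\in[k]}$. Let $h=\lceil\eps n\rceil$. A \emph{witness} in a graph on $[n]$ consists of
\begin{itemize}
\item a partition $[n]=V_1\sqcup\dots\sqcup V_k$ into possibly empty parts of size at most $2n/k$,
\item two walks $x_0x_1\dots x_n$ and $y_0y_1\dots y_n$ in the graph, and
\item a set $I\subseteq\{0,\dots,n\}$ of size $h$ for which the vertices $x_i$, $i\in I$, are distinct and lie outside $\{y_i:i\in I\}$,
\end{itemize}
such that $x_i$ and $y_i$ have the same profile for every $i\in I$.

\begin{lemma}\label{lm:witness}
Whp $\G$ has no witness.
\end{lemma}

\begin{proof}
Fix a partition, two walks in the complete graph on $[n]$, and a set $I$ as in the three items above. Let $H$ be the graph formed by the edges of the walks. Only the choices for which $H$ has maximum degree at most $d$ can occur in a $d$-regular graph, so we consider only those.

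Condition on $H\subseteq\mathcal{G}(n,p)$, an event of probability $p^{|E(H)|}$. Let $Q=\{x_i,y_i:i\in I\}$. For $i\in I$, let $F_i$ be the set of vertices outside $Q$ that are not adjacent to $x_i$ in $H$. Then $|F_i|\ge n-2h-d\ge n/3$. The parts that meet $F_i$ in fewer than $n/(6k)$ vertices cover at most $n/6$ vertices of $F_i$. As all parts have size at most $2n/k$, at least $k/12$ of them satisfy $|F_i\cap V_j|\ge n/(6k)$.

Expose all pairs except the pairs $x_iw$ with $i\in I$ and $w\in F_i$. This determines the profiles of all $y_i$, $i\in I$. The variables $|N(x_i)\cap F_i\cap V_j|$, for $i\in I$ and $j\in[k]$, remain independent, with distributions $\Bin(|F_i\cap V_j|,p)$. For the profiles to agree, each of them must take a prescribed value. By~\eqref{eq:point}, this has probability at most
\[
\left(\frac{6k}{d}\right)^{\frac12\cdot\frac{kh}{12}}\le d^{-kh/36}\le d^{-3n}.
\]

Next we sum $p^{|E(H)|}$ over the pairs of walks, building them one step at a time. A step along an edge used earlier can be made in at most $d$ ways. A step along a new edge can be made in at most $n-1$ ways and contributes a factor $p$. The sum is thus at most $n^2(d+(n-1)p)^{2n}=n^2(2d)^{2n}$. There are at most $k^n$ partitions and $2^{n+1}$ sets $I$. By Corollary~\ref{cor:transfer}, $\G$ has a witness with probability at most
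\[
(7d)^{n/2}\cdot k^n\,2^{n+1}\cdot n^2(2d)^{2n}\cdot d^{-3n}=2n^2\left(8k\sqrt{7/d}\right)^n=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Assume the conclusions of Lemmas~\ref{lm:expansion} and~\ref{lm:witness}. Let $C_0$ have classes of size at most $n/k$. Group the classes into parts, closing a part as soon as its size reaches $n/k$. This gives a partition $V_1\sqcup\dots\sqcup V_k$ into possibly empty parts of size at most $2n/k$. Vertices with the same $C_1$-colour have the same profile.

By~\eqref{eq:diam}, it suffices to show that $C_{r+2}$ is discrete. Suppose that $C_{r+2}(u)=C_{r+2}(v)$ for some $u\ne v$. We construct a witness. Call two ordered pairs $(x,y)$ and $(x',y')$ \emph{adjacent} if $xx'$ and $yy'$ are both edges of $\G$. By the definition of CR,
\begin{equation}\label{eq:follow}
\text{if $C_{t+1}(x)=C_{t+1}(y)$ and $x'\in N(x)$, then $C_t(x')=C_t(y')$ for some $y'\in N(y)$.}
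\end{equation}
Set $f(u)=v$ and apply~\eqref{eq:follow} along a breadth-first search tree rooted at $u$. We obtain a map $f:B_r(u)\to B_r(v)$ such that $x$ and $f(x)$ have the same $C_{r+2-i}$-colour for $x\in S_i(u)$. In particular, they always have the same $C_2$-colour. The pairs $(x,f(x))$ form a connected set.

By Lemma~\ref{lm:expansion}(i), we may choose $X\subseteq B_r(u)\setminus B_r(v)$ of size $q$. The set $Y=f(X)$ is disjoint from $X$, and $|Y|\le|X|$. By Lemma~\ref{lm:expansion}(ii), we may choose $W\subseteq B_1(X)\setminus B_1(Y)$ of size $h$. We give each $w\in W$ a partner $w^*\in B_1(Y)$ with $C_1(w^*)=C_1(w)$. If $w\in X$, take $w^*=f(w)$. Otherwise $w$ has a neighbour $x\in X$, and~\eqref{eq:follow} provides $w^*\in N(f(x))$. No partner lies in $W$.

The pairs $(x,f(x))$ for $x\in B_r(u)$ and $(w,w^*)$ for $w\in W$ together form a connected set. By~\eqref{eq:moore}, its size is at most $1.1cn+h\le n/2$. Walking around a spanning tree, and continuing if necessary, we find a walk $(x_0,y_0),\dots,(x_n,y_n)$ that visits all these pairs. For each $w\in W$, put into $I$ one index at which $(w,w^*)$ is visited. The partition, the walks $x_0\dots x_n$ and $y_0\dots y_n$, and the set $I$ form a witness. This contradicts Lemma~\ref{lm:witness}.
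\end{proof}

\section{Proof of Lemma~\ref{lm:expansion}}\label{sc:expansion}

We explore $\G$ by breadth-first search from a fixed set $U$. Initially the vertices of $U$ are \emph{discovered}, in some fixed order. Vertices are \emph{processed} in order of discovery. To process $x$, we reveal its edges to the unprocessed vertices one at a time, in uniformly random order. Each such \emph{step} either discovers a new vertex or leads to a vertex discovered earlier. In the second case we call it a \emph{collision}.

\begin{claim}\label{cl:collision}
Given any history in which $m$ vertices have been discovered, the next step is a collision with probability at most $m/n$.
\end{claim}

\begin{proof}
Let $x$ be the current vertex, and let $A$ be the set of vertices processed before $x$. Put $R=[n]\setminus(A\cup\{x\})$, and condition on the history up to the moment when we start to process $x$. For $T\subseteq R$ of size $d-|N(x)\cap A|$, the probability that $N(x)\cap R=T$ is proportional to $g(\dd_T)$, where
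\[
\dd_T=\bigl(d-|N(w)\cap A|-\mathbf{1}_{w\in T}\bigr)_{w\in R}.
\]
Now condition also on the steps already made from $x$, and let $T_0$ be the set of vertices to which they led. The probability that the next step leads to $w\in R\setminus T_0$ is proportional to $\sum_{T\supseteq T_0\cup\{w\}}g(\dd_T)$.

Let $y$ be undiscovered and let $z\in R\setminus T_0$ be discovered. Sets $T$ containing both contribute equally to the sums for $y$ and $z$. If $T$ contains $z$ but not $y$, then $\dd_T$ equals $d$ at $y$ and is less than $d$ at $z$. So $T'=(T\setminus\{z\})\cup\{y\}$ satisfies $g(\dd_{T'})\ge g(\dd_T)$, by Lemma~\ref{lm:switch} or because $g(\dd_T)=0$. Hence each of the $n-m$ undiscovered vertices is at least as likely to come next as each of the $m$ discovered ones.
\end{proof}

\begin{claim}\label{cl:growth}
Whp $|B_j(U)|\ge0.9\,|U|(d-1)^j$ for every non-empty set $U$ and every $j\ge0$ with $|U|(d-1)^j\le2cn$.
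\end{claim}

\begin{proof}
Fix $U$ of size $s$, and put $m_i=s(d-1)^i$ and $n_i=|S_i(U)|$. For $i\ge1$, let \emph{stage $i$} be the processing of $S_{i-1}(U)$, and let $b_i$ be the number of collisions in this stage. Set $b_0=0$.

Suppose that $i\ge1$ and $m_i\le2cn$. By~\eqref{eq:moore} and Claim~\ref{cl:collision}, stage $i$ has at most $1.1dm_{i-1}\le1.2m_i$ steps, and each is a collision with conditional probability at most $1.1m_i/n$. So $b_i$ is stochastically dominated by a binomial variable with mean at most $1.32m_i^2/n$. Put
\[
\alpha=\frac{m_i}{s}\ge d-1,\qquad\beta=\frac{n}{m_i}\ge2,\qquad\eta_i=\alpha^{-1/2}+4\beta^{-1/2}.
\]
Since $\alpha$ is large, $\beta^{\sqrt\alpha/2-3}\ge2^{\sqrt\alpha/2-3}\ge\alpha^3$. Therefore~\eqref{eq:chernoff} gives
\[
\PP(b_i\ge\eta_im_i)\le\left(\frac{4}{\beta\eta_i}\right)^{\eta_im_i}\le\beta^{-s\sqrt\alpha/2}\le(\alpha\beta)^{-3s}=(s/n)^{3s}.
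\]
The sum of these bounds over $U$ and $i$ is at most $\log_2n\sum_{1\le s\le2cn}(es^2/n^2)^s=o(1)$. So we may assume that $b_i\le\eta_im_i$ for all $U$ and $i$ with $m_i\le2cn$.

Stage $i$ reveals $n_i+b_i$ edges, namely those inside $S_{i-1}(U)$ and those from $S_{i-1}(U)$ to $S_i(U)$. The edges inside $S_{i-1}(U)$ are all collisions. Any other edge that touches $S_{i-1}(U)$ was revealed in stage $i-1$. Summing the degrees over $S_{i-1}(U)$, we get
\[
dn_{i-1}\le(n_{i-1}+b_{i-1})+(n_i+2b_i),\qquad\text{and so}\qquad
\frac{n_i}{m_i}\ge\frac{n_{i-1}}{m_{i-1}}-\frac{b_{i-1}}{m_{i-1}}-\frac{2b_i}{m_i}.
\]
Each of the two terms of $\eta_i$ forms a geometric progression in $i$, with ratio $(d-1)^{\mp1/2}$. Since $n_0=m_0$ and $m_j\le2cn$, we conclude that
\[
\frac{n_j}{m_j}\ge1-3\sum_{i=1}^j\eta_i\ge1-6\left((d-1)^{-1/2}+4\sqrt{2c}\right)\ge0.9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:expansion}]
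Assume the conclusion of Claim~\ref{cl:growth}. Let $X,Y$ be disjoint sets with $1\le|Y|\le|X|$ and $|X|(d-1)^j\le cn$. Using~\eqref{eq:moore} for $Y$, we obtain
\begin{equation}\label{eq:difference}
\begin{split}
|B_j(X)\setminus B_j(Y)|&=|B_j(X\cup Y)|-|B_j(Y)|\\
&\ge(0.9|X|-0.2|Y|)(d-1)^j\ge0.7\,|X|(d-1)^j.
\end{split}
\end{equation}
Taking $X=\{u\}$, $Y=\{v\}$ and $j=r$ proves (i), because $(d-1)^r>cn/(d-1)$. If $d-1\le cn$, then $cn/2\le q(d-1)\le cn$, and~\eqref{eq:difference} with $j=1$ proves (ii).

It remains to prove (ii) when $d-1>cn$. In this case $q=1$, so $X=\{u\}$ and $Y=\{v\}$. Explore from $\{u,v\}$, processing $v$ first. At least $d-1$ steps are then made from $u$, and every vertex that they discover lies in $B_1(u)\setminus B_1(v)$. During the first $\lceil d/2\rceil$ of these steps, at most $2+d+\lceil d/2\rceil\le0.8n$ vertices have been discovered. By Claim~\ref{cl:collision}, $|B_1(u)\setminus B_1(v)|$ stochastically dominates $\Bin(\lceil d/2\rceil,1/5)$. By~\eqref{eq:chernoff}, it is at least $d/20\ge\eps n$ except with probability $e^{-d/80}=o(n^{-2})$. A union bound over $u$ and $v$ finishes the proof.
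\end{proof}

\end{document}
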